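\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Isomorphic cyclic Haar graphs of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\sg}[1]{\langle {#1}\rangle}

\begin{document}
\maketitle

\begin{abstract}
For $S\subseteq\Z_n$, the cyclic Haar graph $H(\Z_n,S)$ joins $x^+$ to $y^-$ whenever $y-x\in S$. We prove that two such graphs are isomorphic exactly when their connection sets are related by certain explicit piecewise affine maps, provided that $n$ is a prime power or is cube-free. For arbitrary $n$ the criterion holds for connected graphs of valency at most $5$, and for connected graphs of any valency whose connection set contains no coset of a subgroup of odd prime order. We also determine the cyclic $m$-BCI-groups for every $m$.
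\end{abstract}

\section{Introduction}

The \emph{cyclic Haar graph} $H(\Z_n,S)$ of a set $S\subseteq \Z_n$ has vertices $x^+,x^-$ $(x\in\Z_n)$, with $x^+$ adjacent to $y^-$ when $y-x\in S$ \cite{HMP}. Replacing $S$ by an \emph{affine image} $aS+b$, $a\in\Z_n^*$, gives an isomorphic graph. If no other subset does so, then $S$ is a \emph{BCI-subset}. The group $\Z_n$ is an \emph{$m$-BCI-group} if all its subsets of size at most $m$ are BCI-subsets, and a \emph{BCI-group} if this holds for every $m$.

Muzychuk \cite{Muz04} solved the isomorphism problem for the circulant digraphs $\cay(\Z_n,S)$. Less is known about cyclic Haar graphs. Wiedemann and Zieve \cite{WZ} showed that $\Z_n$ is always a $3$-BCI-group, and Koike and Kov\'acs \cite{KK} gave a criterion for connected graphs of valency $4$. In higher valency the problem is solved for incidence graphs of configurations \cite{KKMM}, and for $S=-S$ with $n$ odd \cite{DR}. Isomorphism can be tested in polynomial time \cite{MP}, but the test does not describe the isomorphic pairs. We give a criterion with no bound on the valency.

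Write $\Z_n=\bigoplus_p R_p$, where the Sylow $p$-subgroup $R_p$ is viewed as a ring of residues, and let $x_p$ be the $p$-component of $x$. A permutation of $R_p$ acts on $\Z_n$ through this component. A \emph{period} of $S$ is an element $\kappa$ with $S+\kappa=S$, and \emph{class} means residue class in $\Z_n$.

Let $q\mid n$ be a prime, $d\ge1$ a divisor of $|R_q|$, $\lambda\in R_q^*$ and $w\in R_q$. For $x\in R_q$ let $r(x)\in\{0,\dots,d-1\}$ be its residue modulo $d$, and put
\[ \gamma_0(x)=r(x)+\lambda\,(x-r(x)),\qquad \gamma(x)=w+\gamma_0(x-w). \]
We call $\gamma$ a \emph{switch} with \emph{modulus} $d$, \emph{centre} $w$ and \emph{carry} $\kappa=(\lambda-1)d\in R_q$. The class of $w$ modulo $d$ is denoted by $Z$. A class $B$ modulo $2^k$, where $2^{k+1}\mid n$, is a \emph{mirror} of $S$ if $S\cap B$ is invariant under a permutation $x\mapsto b-x$ of $R_2$ that interchanges the two classes modulo $2^{k+1}$ in $B$. The switch $\gamma$ is \emph{admissible} for $S$ in each of the following cases.
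\begin{enumerate}
\item[(A1)] $\kappa$ is a period of $S\setminus Z$. Such a switch is called \emph{plain}.
\item[(A2)] Every class $B\ne Z$ modulo $d$ is \emph{$\kappa$-flexible}: $S\cap B$ is taken to $(S\cap B)+\kappa$ by a sequence of plain switches whose carries lie in $d\Z_n$ and are periods of $S\setminus B$.
\item[(A3)] $q=2$, $\sg{\kappa}=2^kR_2$, and $S$ has a mirror $B$ modulo $2^k$ such that $\kappa$ is a period of $S\setminus(Z\cup B)$. In addition, either $2\kappa$ is a period of $S\setminus B$, or $S$ has a mirror $B^*$ modulo $2^{k+1}$, disjoint from $B$, such that $2\kappa$ is a period of $S\setminus(B\cup B^*)$ and $4\kappa$ is a period of $S\setminus B^*$.
\end{enumerate}
\emph{Switching equivalence} is the equivalence relation on subsets generated by translations and admissible switches. Switches of modulus $1$ are always plain, and account for the affine images. Finally, $S$ is \emph{exceptional} if there are primes $p,q$ with $p\equiv1\pmod q$ and $pq^3\mid n$, and a class $B$ modulo $q$, such that $n/p$ is a period of $S\setminus B$.

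\begin{thm}\label{MAIN}
Let $S,T\subseteq\Z_n$. Suppose that $S$ is not exceptional, or that $H(\Z_n,S)$ is connected and $|S|\le5$. Then $H(\Z_n,S)\cong H(\Z_n,T)$ if and only if $S$ and $T$ are switching equivalent.
\end{thm}

\noindent{\bf Remark.} There are no exceptional sets if $n$ is a prime power or is cube-free. For any $n$, an exceptional set with a connected graph contains a coset of a subgroup of odd prime order. The sets $\{0,u,v,v+n/2\}$ and $\{0,u+n/2,v,v+n/2\}$ in \cite[Theorem 1.1]{KK} differ by one plain switch, whose modulus is the $2$-part of $u$ and whose carry is $n/2$. We do not settle the exceptional sets of size greater than $5$, some of which are covered by \cite{DR}; for them we obtain only the necessary condition in Theorem~\ref{RED}.

\medskip

Plain switches do not suffice in general (Examples~\ref{E63} and~\ref{E16}). In the following cases they do, and the problem reduces to the one solved in \cite{Muz04}.

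\begin{thm}\label{CAY}
Suppose that $H(\Z_n,S)$ is connected of valency $5$, or that $8\nmid n$ and there are no odd primes $p,q$ with $p\equiv1\pmod q$ and $pq^2\mid n$. Then the following are equivalent.
\begin{enumerate}[(1)]
\item $H(\Z_n,S)\cong H(\Z_n,T)$.
\item $T$ is obtained from $S$ by translations and plain switches.
\item $\cay(\Z_n,S+a)\cong\cay(\Z_n,T+b)$ for some $a,b\in\Z_n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{BCI}
\begin{enumerate}[(1)]
\item A subset of $\Z_n$ containing no coset of a nontrivial subgroup is a BCI-subset.
\item For $m\ge4$, the group $\Z_n$ is an $m$-BCI-group if and only if $n=9$, or $n$ is divisible neither by $8$ nor by the square of an odd prime $q\le m-2$. In particular, $\Z_n$ is a BCI-group if and only if $n$ is $9$, square-free, or twice a square-free number.
\end{enumerate}
\end{thm}

Part (1) extends the main theorem of \cite{KKMM}. Part (2) was known for $m=4$ \cite{KK}. Its last sentence was known for prime powers \cite{SAI}, and for odd square-free $n$ it follows from \cite[Corollary 2.2]{KK} and the theorem of Kov\'acs and Somlai \cite{KSo} on dihedral groups (see also \cite{DM}). The analogous classification for circulant digraphs is in \cite{KSi}.

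As in \cite{KK}, we compare two cyclic groups of automorphisms that are regular on both colour classes. The one deep result used is Theorem~\ref{MUZ}, due to Muzychuk, which depends on the classification of finite simple groups. Combining it with Hall subgroups and invariant projections is an idea from \cite{Muz11}, and Lemma~\ref{SIGN}(a) adapts an argument from \cite{KKMM}. Plain switches are not new: they are the simplest generalized multipliers of \cite{Muz04} (see also \cite{ET,Vil}). Section~2 proves sufficiency in Theorem~\ref{MAIN}. Necessity is reduced to one prime at a time in Section~3, proved for prime powers in Section~4, and completed in Section~5.

\section{Switches}

Maps are composed from right to left. A \emph{weight} on $\Z_n$ is a function $S$ from $\Z_n$ to a rational vector space, and subsets are identified with their indicator functions. We write $S\cap B$ for the weight equal to $S$ on $B$ and to $0$ elsewhere, define $S\setminus B$ similarly, and put $\varphi(S)=S\circ\varphi^{-1}$ for a permutation $\varphi$. Periods, mirrors and admissible switches then make sense for weights.

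An \emph{isomorphism} $S\to T$ is a pair $F=(f,g)$ of permutations of $\Z_n$, acting on $\Z_n^+$ and $\Z_n^-$ respectively, with $T(g(y)-f(x))=S(y-x)$ for all $x,y$. Equivalently, each \emph{local map}
\[ D_x:z\mapsto g(x+z)-f(x) \]
takes $S$ to $T$. For a subset $S$ and $s\in S$, the map $x^+\leftrightarrow(s-x)^-$ is an automorphism of the component of $0^+$ interchanging its colour classes. Hence two subsets are isomorphic in this sense if and only if their Haar graphs are isomorphic.

A switch moves each element by a multiple of its carry, and the inverse of a plain switch is plain. A $\kappa$-flexible class is $\kappa'$-flexible for all $\kappa'\in\sg\kappa$, since the sequence of switches can be repeated with translated centres.

\begin{thm}\label{SUFF}
If $\gamma$ is admissible for a subset $S$, then $S$ and $\gamma(S)$ are isomorphic. If $\gamma$ is plain, then $(\gamma_0,\gamma)$ is an isomorphism.
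\end{thm}

\begin{proof}
We may assume that the centre is $0$. Then
\[ \gamma(x+z)-\gamma(x)=\gamma(z+e\lambda^{-1}\kappa), \]
where $e=1$ if $r(x_q)+r(z_q)\ge d$, and $e=0$ otherwise. For classes $K,B$ modulo $d$, the edges of $\Gamma=H(\Z_n,S)$ between $K^+$ and $(K+B)^-$ are given by $S\cap B$. So $(\gamma,\gamma)$ maps onto $H(\Z_n,\gamma(S))$ a graph $\Gamma'$ that arises from $\Gamma$ by translating $S\cap B$ by an element of $\sg\kappa$ for certain pairs $(K,B)$ with $B\ne Z$. In case (A1) we have $\Gamma'=\Gamma$.

In case (A2) we treat these pairs one at a time. By the plain case there is an isomorphism from $S\cap B$ to its required translate which moves every vertex by a period of $S\setminus B$ lying in $d\Z_n$. Apply it on $K^+\cup(K+B)^-$ and fix all other vertices. This makes the required change for $(K,B)$ and preserves the edges belonging to every other pair.

For (A3), consider first any mirror $B$ modulo $2^k$, with reflection $\sigma$. The graph $H(\Z_n,S\cap B)$ is the disjoint union of its subgraphs on $K^+\cup(K+B)^-$, where $K=x+2^k\Z_n$. Such a subgraph has the automorphism
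\[ (x+u)^+\mapsto(x+u-2u_2)^+,\qquad (x+z)^-\mapsto(x+\sigma(z))^-. \]
Modulo $2^{k+1}R_2$ this is trivial on $K^+$ and is translation by $2^k\in R_2$ on $(K+B)^-$. Translating both sides by $2^k\in R_2$ is an automorphism as well. Thus every pair of translations of the two sides by elements of $2^kR_2$ is congruent modulo $2^{k+1}R_2$ to an automorphism, which changes only $2$-components and does so on each side by a map $u\mapsto\pm u+b$.

Now $\Gamma'$ differs from $\Gamma$ only in that $S\cap B$ is translated in some of these subgraphs. We therefore obtain a pair $F$, trivial modulo $\sg{2\kappa}$, which takes the edges of $\Gamma$ given by $S\cap B$ to the corresponding edges of $\Gamma'$. If $2\kappa$ is a period of $S\setminus B$, then $F$ maps $\Gamma$ onto $\Gamma'$. Otherwise, note that on each class modulo $2^{k+1}$ the pair $F$ is congruent modulo $\sg{4\kappa}$ to a translation by an element of $\sg{2\kappa}$. By the previous paragraph, some automorphism $F^*$ of $S\cap B^*$ is congruent to $F$ modulo $\sg{4\kappa}$. As $4\kappa$ is a period of $S\cap B$ and $2\kappa$ is a period of $S\setminus(B\cup B^*)$, the pair $F^*$ maps $\Gamma$ onto $\Gamma'$.
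\end{proof}

\begin{exm}\label{E63}
In $\Z_{63}=\Z_9\times\Z_7$ let $L=\{0\}\times\Z_7$ and
\[ S=L\cup\{(1,1),(4,2),(7,4)\},\qquad T=L\cup\{(1,1),(7,2),(4,4)\}. \]
Multiplication by $(1,4)$ translates $S\setminus L$ by $(3,0)$. So the switch with $d=3$, $\lambda=2$, $w=0$, which takes $S$ to $T$, satisfies (A2). Since $S$ contains no coset of order $3$, plain switches produce only affine images of $S$. An affine map taking $S$ to $T$ would permute $1,4,7\in\Z_9$ evenly, hence $1,2,4\in\Z_7$ oddly. No affine map of $\Z_7$ does this.
\end{exm}

\begin{exm}\label{E16}
In $\Z_{16}$ the switch with $d=2$, $\lambda=3$, $w=0$ takes $S=\{0,1,2,5,8,10\}$ to $T=\{0,1,6,8,13,14\}$. It satisfies (A3) with $B=1+4\Z_{16}$. Since $S$ contains no coset of order $4$, any sequence of translations and plain switches applied to it is affine modulo $8$. But no affine map of $\Z_8$ takes $\{0,2\}$ to $\{0,6\}$ and preserves $\{1,5\}$.
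\end{exm}

\section{A reduction theorem}

Write $n=p_1\cdots p_k$ with primes $p_1\le\dots\le p_k$, and let $M_i=p_1\cdots p_i\Z_n$. Let $W=W(\Z_n)$ consist of the permutations $f$ such that, for all $i$ and $x$, there is $\mu\in\Z_{p_i}^*$ with
\[ f(x+y)\equiv f(x)+\mu y \pmod{M_i}\qquad(y\in M_{i-1}). \]
This is an iterated wreath product of the groups $\mathrm{AGL}(1,p_i)$, so it is solvable. If $p_i$ is the $t$-th occurrence of $p$ in the list, we write $\mu=\mu_{p,t}(f,x)$. Then
\begin{equation}\label{coc}
\mu_{p,t}(fh,x)=\mu_{p,t}(f,h(x))\,\mu_{p,t}(h,x).
\end{equation}
The elements of $W(R_q)$ preserve congruence modulo every power of $q$, and they are affine if $|R_q|$ is a prime or $4$. The aim of this section is the following result, valid for all $n$.

\begin{thm}\label{RED}
Let $S,T\subseteq\Z_n$ be isomorphic, and let $q_1<\dots<q_s$ be the prime divisors of $n$. There are $g_i\in W(R_{q_i})$ such that the sets $S^{(0)}=S$, $S^{(i)}=g_i(S^{(i-1)})$ are all isomorphic, and $T$ is a translate of $S^{(s)}$.
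\end{thm}

We start from \cite[Theorems 1.8 and 4.9]{Muz99}, in the form given in \cite[Section 2]{MP}.

\begin{thm}[Muzychuk]\label{MUZ}
If $G\le\sym(\Z_n)$ contains the translations, then every regular cyclic subgroup of $G$ is conjugate in $G$ to a subgroup of $W$.
\end{thm}

Let $C$ be generated by $x^\pm\mapsto(x+1)^\pm$. Following \cite{KK}, a cyclic group with orbits $\Z_n^+$ and $\Z_n^-$ is \emph{bicyclic}. For an isomorphism $F:S\to T$ we put $X=F^{-1}CF$ and $G=\sg{C,X}$; both are groups of automorphisms of $S$. Replacing $F$ by $Fh$, $h\in G$, replaces $X$ by $h^{-1}Xh$.

\begin{lem}\label{INW}
Isomorphic weights have an isomorphism in $W\times W$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{MUZ} to $G$ on $\Z_n^+$, and then to the new group $G$ on $\Z_n^-$. This gives $X\le W\times W$. Let $\xi\in W$ be the map $x\mapsto f^{-1}(f(x)+1)$. It is a full cycle modulo each $M_i$. So $\xi^{p_1\cdots p_{i-1}}$ permutes the cosets of $M_i$ inside any coset of $M_{i-1}$ as an affine $p_i$-cycle, that is, as a translation. Since $f^{-1}(x+y)=\xi^y(f^{-1}(x))$, we get $f^{-1}\in W$. The same applies to $g$.
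\end{proof}

For $K\le\Z_n$ let $\pi_K$ be the operator that averages a weight over each coset of $K$. Call $K$ a \emph{block subgroup} for $G$ if its cosets in $\Z_n^-$ are blocks of $G$.

\begin{lem}\label{RIG}
Let $C\le G\le W\times W$, where $G$ preserves a weight $\theta\ne0$ whose support lies in no coset of a proper subgroup. If $\pi_K\theta=0$ for every nontrivial block subgroup $K$, then $C$ is the only bicyclic subgroup of $G$.
\end{lem}

\begin{proof}
For $M\le\Z_n$ and bicyclic $X$, let $X_M$ be the subgroup of $X$ of order $|M|$. We first show:
\begin{enumerate}
\item[$(*)$] If all subgroups of prime order in $M$ are block subgroups, and $h\in G$ translates each coset of $M$, on both sides, by an element of $M$, then $h\in C_M$.
\end{enumerate}
Let $\theta(y-x)\neq0$, and let $h$ translate $(x+M)^+$ by $s$ and $(y+M)^-$ by $t$. Then $t-s$ is a period of $\theta\cap(y-x+M)$. If $s\ne t$, this nonzero weight is fixed by $\pi_K$ for some $K\le M$ of prime order, which is impossible. So $s=t$. The graph formed by such pairs $x^+,y^-$ is connected, and $(*)$ follows.

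Let $M<M'$ be consecutive members of the chain $(M_i)$, of index $p$. Assume inductively that $X_M=C_M$ for every bicyclic $X\le G$. Then $C_M$ is normal in $G$, so all subgroups of $M$ are block subgroups. Let $c$ and $\xi$ generate $C_{M'}$ and $X_{M'}$. Both centralize $C_M$, and both permute the cosets of $M$ within a coset of $M'$ as translations. By $(*)$, $[c,\xi]\in C_M$. Identify each coset of $M'$ with $\Z_{p|M|}$ so that $c$ is $z\mapsto z+1$. Then $\xi$ acts on it as $z\mapsto\mu z+t$, where $\mu\equiv1$ modulo both $p$ and $|M|$, and $t$ is prime to $p$ but may depend on the coset.

If $p\nmid|M|$, then $\mu=1$. For the subgroup $K$ of order $p$, the orbits of $X_K$ are thus the cosets of $K$. This holds for all conjugates $X$ of $C$, so $K$ is a block subgroup, and $(*)$ gives $\xi\in C_{M'}$.

If $p$ divides $|M|$, then $t$ modulo $p$ is the same on all cosets. This is clear for $p=2$, and for odd $p$ it holds because $\xi^p\in C_M$ acts as $z\mapsto z+pt$. So $\xi c^{-t}$ fixes all cosets of $M$, and lies in $C_M$ by $(*)$. In both cases $X_{M'}=C_{M'}$.
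\end{proof}

Let $F=(f,g)\in W\times W$ be an isomorphism of weights $S\to T$. The operators $\pi_K$, for the block subgroups $K$ of $G=\sg{C,X}$, are commuting idempotents that take $G$-invariant weights to $G$-invariant weights. The nonzero components of $S$ in their joint eigenspaces are the \emph{pieces} of $S$. They are $G$-invariant, and their sum is $S$.

For a piece $\theta$, let $P$ be the smallest coset containing its support, $U$ the subgroup of which $P$ is a coset, and $L\le U$ the group of periods of $\theta$. If $L\cap R_p=p^iR_p$ and $U\cap R_p=p^jR_p$, with $i,j$ minimal, we call $i$ the \emph{$p$-level} and $j$ the \emph{$p$-depth} of $\theta$.

\begin{lem}\label{AFF}
For every piece $\theta$ the following hold.
\begin{enumerate}[(a)]
\item $D_x(\theta)$ and $D_x(P)$ do not depend on $x$, and $D_x(P)$ is a coset of $U$.
\item For every $x$ there is an integer $\tau(x)$ such that, for $u\in U$ and $y\in x+P$,
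\[ f(x+u)\equiv f(x)+\tau(x)u,\qquad g(y+u)\equiv g(y)+\tau(x)u\pmod L. \]
\item $D_0^{-1}D_x$ induces on $P/L$ an affine permutation $\alpha_x$ with multiplier $\tau(x)/\tau(0)$. The $\alpha_x$ generate an abelian group $A_\theta$ which preserves $\theta$ and contains no nontrivial translation.
\item If $z\in P$ and $t\le i$, then $\mu_{p,t}(f,x)=\mu_{p,t}(g,x+z)$. For $j<t\le i$ this value is $\tau(x)$ modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\theta$ is $X$-invariant, $F$ is an isomorphism from $\theta$ to a weight $\theta'$. In the weighted bipartite graph of $\theta$, the components are the sets $(x+U)^+\cup(x+P)^-$, and the classes of vertices with equal weighted neighbourhoods are the cosets of $L$. Comparing orders, $\theta'$ has the same $U$ and $L$. This gives (a).

Identify each side of a component, taken modulo $L$, with $U/L$. The stabilizer of the component in $G$ induces a subgroup of $W(U/L)\times W(U/L)$, as is seen from the chain $((M_i\cap U)+L)/L$. If $K/L\neq0$ is a block subgroup for it, then $K$ is one for $G$. As $\pi_K\theta\ne\theta$, we have $\pi_K\theta=0$. By Lemma~\ref{RIG}, the stabilizers of the component in $X$ and in $C$ induce the same group. So the map induced by $F$ from this component to its image normalizes the simultaneous translations of $U/L$, which is (b).

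Part (c) follows from (a), (b) and the definition of $L$, because commutators of affine maps are translations. Part (d) follows from (b) if $t>j$. If $t\le j$, use that $g(x+z)_p-f(x)_p$ is independent of $x$ modulo $p^j$, by (a).
\end{proof}

Now fix a prime $q\mid n$, and suppose that $F$ commutes with the Sylow subgroups $C_r$ of $C$ for all $r<q$. Then $f(x)_q$ and $g(x)_q$ depend only on $x_q$, so $f$ and $g$ induce permutations $\bar f,\bar g\in W(R_q)$.

\begin{lem}\label{NORM}
Such an $F$ can be chosen so that $f(0)=0$ and, for $\varphi\in\{f,g\}$, each $\mu_{q,t}(\varphi,x)$ is independent of $x$, while for $p\ne q$ the $q$-part of $\mu_{p,t}(\varphi,x)\in\Z_p^*$ depends only on $x_q$.
\end{lem}

\begin{proof}
In the solvable group $G$ choose a Sylow $q$-subgroup $Q\ge C_q$ and a Hall $q'$-subgroup $N\ge C_{q'}$. Conjugate $X$ so that $X_q\le Q$. As $G=NQ$, a further conjugation by an element of $Q$ gives $X_{q'}\le N$. Since $G$ centralizes $C_r$ for $r<q$, so does the new $F$. Composing with an element of $C$ gives $f(0)=0$.

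An element $h\in X_{q'}$ fixes all $q$-components. Given a vertex $x$, we can compose $h$ with an element of $C_{q'}$ to get an element of $N$ fixing $x$. By \eqref{coc}, $\mu_{p,t}(h,x)$ has trivial $q$-part. Since $FhF^{-1}\in C$, \eqref{coc} also shows that the $q$-part of $\mu_{p,t}(\varphi,x)$ is constant on the orbits of $X_{q'}$. These are the fibres of $x\mapsto x_q$. The same argument, applied to $X_q$ and $Q$ acting on $R_q$, shows that $\mu_{q,t}(\varphi,x)$ is constant.
\end{proof}

Fix such an $F$. For $p\neq q$ and $u\in R_q$, let $\nu^+_{p,t}(u)$ and $\nu^-_{p,t}(u)$ be the $q$-parts of $\mu_{p,t}(f,u)/\mu_{p,t}(f,0)$ and $\mu_{p,t}(g,u)/\mu_{p,t}(f,0)$. If a piece has $p$-level at least $t$, Lemma~\ref{AFF}(d) gives
\begin{equation}\label{nu}
\nu^+_{p,t}(u)=\nu^-_{p,t}(u+z_q)\qquad(u\in R_q,\ z\in P).
\end{equation}
Consequently:
\begin{equation}\label{oneclass}
\parbox{0.85\textwidth}{if $\nu^+_{p,t}$ is not identically $1$, the cosets $P$ of all pieces of $p$-level at least $t$ lie in one class $B$ modulo $q$.}
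\end{equation}
Call $F$ \emph{twisted} if $\nu^+_{p,t}$ is not identically $1$ for some $p,t$ for which such a piece exists. In that case $p\equiv1\pmod q$, and $n/p$ is a period of $S\setminus B$.

Let $\omega:\Z_p^*\to R_p^*$ be the homomorphism with $\omega(\nu)\equiv\nu\pmod p$, and let $\alpha_x'$ be the $q$-part of $\alpha_x\in A_\theta$. On the $q$-component the multiplier of $\alpha_x$ is $1$ modulo $q$, so there $\alpha'_x$ agrees with $\alpha_x$.

\begin{lem}\label{CENT}
For each $p\ne q$ there is $w_p\in R_p$ with the following property. For every piece $\theta$, of $p$-level $i$, there is $J\le i$ such that
\begin{enumerate}[(a)]
\item $z_p\equiv w_p\pmod{p^J}$ for all $z\in P$;
\item the functions $\nu^+_{p,t}$, $J<t\le i$, are all equal to one function $\nu$ (put $\nu=1$ if $J=i$);
\item $\alpha'_x$ acts on the $p$-component as $z\mapsto w_p+\omega(\nu(x_q))(z-w_p)$ modulo $p^i$.
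\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be the $p$-depth of $\theta$. Let $t_\theta$ be the largest $t\le i$ with $\nu^+_{p,t}$ nonconstant, or $0$ if there is none. There is $z^\theta\in P$ for which $D_x(z^\theta)_p$ is independent of $x$ modulo $p^{t_\theta}$. Indeed, if $t_\theta\le j$, any point will do. If $t_\theta>j$, then $t_\theta=i$ by Lemma~\ref{AFF}(d), and some $\alpha_x$ has multiplier different from $1$ modulo $p$. It has a unique fixed point on the $p$-component of $P/L$, which is then fixed by the abelian group $A_\theta$. Choose $z^\theta$ above this point.

Let $\theta,\eta$ be pieces with $t=\min(t_\theta,t_\eta)>0$. The elements $\delta$ for which $g(y+\delta)_p-g(y)_p$ is independent of $y$ modulo $p^t$ form a subgroup of $\Z_n$. It contains $z^\theta-z^\eta$, and hence the $p$-component of this element. It does not contain $p^{t-1}R_p$, for otherwise $\mu_{p,t}(g,y)$, and so $\nu^+_{p,t}$, would be constant. Thus $z^\theta_p\equiv z^\eta_p\pmod{p^t}$.

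Take $w_p=z^\eta_p$ for a piece $\eta$ with $t_\eta$ maximal, and $J=\min(j,t_\theta)$. Then (a) and (b) hold. If $t_\theta\le j$, then $\nu=1$, and $\alpha'_x$ acts trivially on the $p$-component, since its order there is a power of both $p$ and $q$. Otherwise it fixes $w_p$, and its multiplier has $q$-power order and is congruent to $\nu(x_q)$ modulo $p$. This gives (c).
\end{proof}

For a sequence $\nu=(\nu_1,\nu_2,\dots)$ in $\Z_p^*$, define $\beta_\nu\in W(R_p)$ by
\[ \beta_\nu\Big(\sum_t y_tp^{t-1}\Big)=\sum_t\omega(\nu_t)y_tp^{t-1}\qquad(0\le y_t<p). \]
If $\nu_{J+1}=\dots=\nu_i$, then
\begin{equation}\label{beta}
\beta_\nu(y+y')\equiv\beta_\nu(y)+\omega(\nu_i)y'\pmod{p^i}\qquad(y'\in p^JR_p).
\end{equation}
Put $\nu_p^\pm(u)=(\nu^\pm_{p,t}(u))_t$. Define $E=(e^+,e^-)$ by $e^+(x)_q=\bar f(x_q)$, $e^-(x)_q=\bar g(x_q)$ and, for $p\ne q$,
\[ e^+(x)_p=\beta_{\nu_p^+(x_q)}(x_p),\qquad e^-(x)_p=w_p+\beta_{\nu^-_p(x_q)}(x_p-w_p). \]
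The components with $p<q$ are fixed, so $E\in W\times W$ and $E$ commutes with $C_r$ for $r<q$.

\begin{lem}\label{LIFT}
$E$ is an isomorphism $S\to\bar g(S)$. If $F$ is not twisted, so is $(\bar f,\bar g)$. Moreover, some isomorphism $\bar g(S)\to T$ in $W\times W$ commutes with $C_r$ for all $r\le q$.
\end{lem}

\begin{proof}
Let $\theta$ be a piece and $z\in P$. By \eqref{nu}, \eqref{beta} and Lemma~\ref{CENT},
\[ e^-(x+z)-e^+(x)\equiv\bar g(\alpha'_x(z))\pmod L; \]
on the $q$-component this is the identity $D_x=D_0\alpha_x$, where $D_0=g$. So every local map of $E$ takes $\theta$ to $\bar g(\theta)$. Summing over the pieces proves the first claim. If $F$ is not twisted, then $E\equiv(\bar f,\bar g)$ modulo $L$ for every piece, which proves the second.

The isomorphism $F'=FE^{-1}$ fixes all $q$-components, and on each side the $q$-parts of its functions $\mu_{p,t}$ are constant. Let $X'=F'^{-1}CF'$ and $G'=\sg{C,X'}$. By \eqref{coc}, all $\mu_{p,t}(h,x)$ with $h\in G'$ have trivial $q$-part. Hence a $q$-element of $G'$ fixing all $q$-components is trivial modulo each $M_i$, by induction on $i$. On the $q$-components $G'$ acts as $C_q$ does. So $C_q$ and $X'_q$ are Sylow subgroups of $G'$, and $h^{-1}X'_qh=C_q$ for some $h\in G'$. Then $F'h$ normalizes $C_q$ and translates the $q$-components, so it centralizes $C_q$. It also centralizes $C_r$ for $r<q$.
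\end{proof}

\begin{proof}[Proof of Theorem~\ref{RED}]
Start with Lemma~\ref{INW}, and apply Lemmas~\ref{NORM} and~\ref{LIFT} for $q=q_1,\dots,q_s$ in turn, with $g_i=\bar g$. The final isomorphism commutes with $C$, so it is a pair of translations.
\end{proof}

\section{Haar graphs $H(\Z_{q^a},S)$}

In this section $n=q^a$, and $S,T$ are weights.

\begin{thm}\label{PP}
Let $(f,g)\in W\times W$ be an isomorphism $S\to T$ for which $\mu_{q,t}(f,x)$ and $\mu_{q,t}(g,x)$ are independent of $x$. Then $S$ and $T$ are switching equivalent by means of (A1) and (A3) only. Moreover, one of the following holds.
\begin{enumerate}[(1)]
\item A translate of $T$ is taken to a translate of $S$ by plain switches with centre $0$.
\item $q=2$, and $S$ has a mirror $B$ modulo $2^j$, where $1\le j\le a-2$, such that $2^{j+1}$ is a period of $S\setminus B$.
\end{enumerate}
\end{thm}

Two lemmas precede the proof. The first does not involve an isomorphism.

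\begin{lem}\label{LIN}
Let $g\in W$, $g(0)=0$. Let $S$ be a sum of weights $\theta$, each admitting integers $i,J$ such that $q^i$ is a period of $\theta$, the support of $\theta$ lies in $q^J\Z_n$, and $g$ is additive modulo $q^i$ on $q^J\Z_n$. Then $g(S)$ is taken to $S$ by plain switches with centre $0$. If $g$ is the identity modulo $q^r$, their carries can be chosen in $q^r\Z_n$.
\end{lem}

\begin{proof}
Suppose that $g$ fixes $q^s$ for all $s<t$, where $t<a$, and let $d=q^t$. Take the switch $\gamma$ with modulus $d$, centre $0$ and $\lambda g(d)=d$. Its carry is $\kappa=\lambda(d-g(d))$. If $J\ge t$, then $g(\theta)$ is supported in $d\Z_n$, where $\gamma$ is additive. If $J<t$, then $g(d)\equiv q\,g(d/q)=d\pmod{q^i}$; so $\kappa$ is a period of $g(\theta)$, and $\gamma$ is the identity modulo $q^i$. Hence $\gamma$ is plain for $g(S)$, and $\gamma g$ satisfies the hypotheses and fixes $q^s$ for $s\le t$. After $a$ steps $g$ is the identity modulo $q^i$ on $q^J\Z_n$, so $g(\theta)=\theta$. The last claim follows from the formula for $\kappa$.
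\end{proof}

Let $(f,g)$ be as in Theorem~\ref{PP}. Every subgroup is a block subgroup. So, apart from a constant, the pieces of $S$ are the nonzero weights among
\[ S_i=(\pi_{q^i\Z_n}-\pi_{q^{i-1}\Z_n})S\qquad(1\le i\le a). \]
Indices $i$ with $S_i=0$ are ignored below. The piece $S_i$ has level $i$ and depth $j_i<i$; let $P_i$ be its coset. For $q=2$ and $t\le a-2$, define signs $\eps_t^\pm(x)\in\{1,-1\}$ by
\[ f(x+2^t)-f(x)\equiv\eps^+_t(x)2^t,\quad g(x+2^t)-g(x)\equiv\eps_t^-(x)2^t\pmod{2^{t+2}}. \]
Lemma~\ref{AFF}(b), applied to $S_i$, gives
\begin{equation}\label{eps}
\eps^+_t(x)=\eps^-_t(x+z)\equiv\tau(x)\pmod 4\qquad(z\in P_i,\ j_i\le t\le i-2).
\end{equation}

\begin{lem}\label{SIGN}
\begin{enumerate}[(a)]
\item If $q$ is odd or $j_i=i-1$, then $A_{S_i}$ is trivial. Otherwise its only element with multiplier $1$ modulo $4$ is the identity.
\item If $q=2$ and $i\ge2$, then $\eps^+_{i-2}(x)=\eps^-_{i-2}(x+z)$ for $z\in P_i$, and $D_x$ modulo $2^i$ on $P_i$ depends only on this sign.
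\item If $f(0)=g(0)=0$ and $f\equiv g\pmod{q^i}$ on $\sg{P_i}$, then $g$ is additive modulo $q^i$ on $\sg{P_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Identify $P_i/q^i\Z_n$ with $\Z_{q^e}$, $e=i-j_i$. All multipliers in $A_{S_i}$ are $1$ modulo $q$, by Lemma~\ref{AFF}(d). If the claim fails, then $e\ge2$ and $A_{S_i}$ has an element of order $q$, with multiplier $1$ modulo $4$ if $q=2$. Such an element has the form $z\mapsto z+q^{e-1}(kz+l)$, and $q\nmid k$ because it is not a translation. So outside one class modulo $q$ the weight $S_i$ is constant on the cosets of $q^{e-1}\Z_{q^e}$. Its average on these cosets is $0$. Hence it is supported in that class, contrary to the minimality of $P_i$.

(b) This follows from (a) and \eqref{eps} if $j_i\le i-2$. Otherwise $g(x+z)-f(x)$ is constant modulo $2^i$, which gives both claims.

(c) We claim that $D_x\equiv D_0\pmod{q^i}$ on $P_i$ for $x\in\sg{P_i}$. By (a) we may assume that $q=2$ and $j_i\le i-2$. Then $2^{i-2}\in\sg{P_i}$, so $\eps^+_{i-2}=\eps^-_{i-2}$ on $\sg{P_i}$. By (b) this sign is constant there, and the claim follows. Thus $g(x+z)\equiv g(x)+g(z)$ for $x\in\sg{P_i}$ and $z\in P_i$.
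\end{proof}

\begin{proof}[Proof of Theorem~\ref{PP}]
We may assume that $S$ is not constant. Let $\ell$ be the largest level of a piece.

\medskip\noindent{\sc Case 1.} $A_{S_\ell}$ has a fixed point.

Translate $S$ and $T$ so that this point is $0$ and $f(0)=g(0)=0$. Then $T=g(S)$, and $g(x)-f(x)=D_x(0)\equiv0\pmod{q^\ell}$ for all $x$. Lemmas~\ref{SIGN}(c) and~\ref{LIN} give (1).

\medskip\noindent{\sc Case 2.} $A_{S_\ell}$ has no fixed point.

Now $q=2$, $j:=j_\ell\le\ell-2$ and $A_{S_\ell}=\{1,\alpha\}$. Translate so that $B:=P_\ell=2^j\Z_n$ and $f(0)=g(0)=0$. Write $\alpha(z)=\mu z+b$, where $\mu\equiv-1\pmod4$. As $\alpha$ has no fixed point, $b\equiv2^j\pmod{2^{j+1}}$, and then $\alpha^2=1$ gives $\alpha(z)=b-z$.

Let $\eps=\eps_j^+$, and let $V$ be its group of periods. Then $B\le V\ne\Z_n$, so $j\ge1$. Modulo $2^\ell$ we have
\begin{equation}\label{diff}
g(x)-f(x)\equiv\begin{cases}0&\text{if }\eps(x)=\eps(0),\\ g(b)&\text{otherwise,}\end{cases}
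\end{equation}
where $g(b)\equiv2^j\pmod{2^{j+1}}$. So $f\equiv g$ modulo $2^j$ everywhere, and modulo $2^\ell$ on $V$. For $j+2\le i\le\ell$, \eqref{eps} for $S_\ell$ gives $\eps^\pm_{i-2}=\eps$, and hence $P_i\subseteq V$ by Lemma~\ref{SIGN}(b). If $S_{j+1}=0$ or $P_{j+1}\subseteq V$, then Lemmas~\ref{SIGN}(c) and~\ref{LIN} again give (1). Assume from now on that $P:=P_{j+1}\not\subseteq V$, and put $j'=j_{j+1}\le j$.

If $0\in P$, then $P$ consists of periods of $g-f$ modulo $2^{j+1}$ by Lemma~\ref{AFF}(b), and $P\subseteq V$ by \eqref{diff}. So $0\notin P$, and $P\cap B=\emptyset$.

Next, $P_i\subseteq B$ for $i\ge j+2$. Suppose that $y\in P_i\setminus B$, so that $2^{j-1}\in\sg y\le V$. Modulo $2^{j+2}$ the difference $g(x+y)-g(x)=D_x(y)-D_x(0)$ depends only on $\eps(x)$, so it has period $y$. Hence $g$ is affine modulo $2^{j+2}$ on each coset of $\sg y$, and $\eps^-_{j-1}=\eps^-_j=\eps$. By \eqref{diff} also $\eps^+_{j-1}=\eps$. Lemma~\ref{SIGN}(b) for $S_{j+1}$ now gives $P\subseteq V$, a contradiction.

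Therefore $S^*=\sum_{i\ge j+2}S_i$ is supported in $B$. It is $\alpha$-invariant, because each $D_0^{-1}D_x$ preserves every piece. Since $S-S^*$ is constant on $B$, statement (2) holds. It remains to find the switches.

We claim that $g$ is additive modulo $2^k$ on $\sg P$, where either $k=j$, or $k=j'=j-1$ and $P$ is a mirror of $S_{j+1}$. As $f\equiv g\pmod{2^j}$, additivity follows once $D_x\equiv D_0\pmod{2^k}$ on $P$ for all $x\in\sg P$. If $j'\le j-2$, then $\eps^+_{j-2}=\eps^-_{j-2}$, so this sign is constant on $\sg P$ by \eqref{eps}; by Lemma~\ref{SIGN}(a) we can take $k=j$. Otherwise Lemma~\ref{AFF}(a) allows $k=j'$. When $j'=j-1$ we can still take $k=j$, unless an element of $A_{S_{j+1}}$ interchanges the two classes modulo $2^j$ in $P$. That element has multiplier $-1$ modulo $4$, so $P$ is then a mirror. The claim is proved.

From here on we use only that $T=g(S)$, $g(0)=0$, and that $g\in W$ is
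\begin{itemize}
\item additive modulo $2^i$ on $\sg{P_i}$ for $i\le j$, and modulo $2^k$ on $\sg P$;
\item affine modulo $2^{j+1}$ on $P$, and modulo $2^\ell$ on $B$.
\end{itemize}
In particular, $B$ is a mirror of $T$. We change $T$ in three stages.

First run the procedure of Lemma~\ref{LIN} for $d=2^t$, $0\le t<j$, omitting a step whenever $g(d)\equiv d\pmod{2^j}$. In a step that is performed, $\kappa\notin2^j\Z_n$. As before, for $i\le j$ either $P_i\subseteq d\Z_n$ or $\kappa\in2^i\Z_n$. Also $g(S^*)$ is supported in $B\subseteq d\Z_n$. So the switch is plain if $P\subseteq d\Z_n$. Otherwise $\kappa\in2^k\Z_n$, so $k=j'=j-1$ and $\sg\kappa=2^k\Z_n$. Then $g(S_j)$ is supported in $d\Z_n$, so $T-g(S_{j+1})$ is constant on $g(P)$, and $g(P)$ is a mirror of $T$. Thus (A3) holds with the mirrors $g(P)$ and $B$. In either case $\gamma g$ retains the listed properties, since $\gamma$ is affine on each class modulo $d$.

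After this stage $g(S_i)=S_i$ for $i\le j$, and $g$ is the identity modulo $2^k$ on $P$. Using the reflection of $P$ if necessary, we have $g(S_{j+1})=\varphi(S_{j+1})$ for an affine permutation $\varphi$ of $P$ that is trivial modulo $2^j$. On $P$, the map $\varphi^{-1}$ is a switch of modulus $2^{j'}$ centred in $P$, followed by a translation; the carry and the translation lie in $2^j\Z_n$. If the carry lies in $2^{j+1}\Z_n$, the switch can be omitted. Otherwise it satisfies (A3) with the single mirror $B$. Apply these maps to $T$. They preserve $S_i$ for $i\le j$ and act affinely on $B$.

Now $T=(S-S^*)+\psi(S^*)$ for an affine permutation $\psi$ of $B$. Replacing $\psi$ by $\psi\alpha$ if necessary, we make $\psi$ trivial modulo $2^{j+1}$. Then $\psi^{-1}$ is induced by a switch of modulus $2^j$ and centre $0$, followed by a translation, where the carry and the translation lie in $2^{j+1}\Z_n$. This switch is plain, and the two maps take $T$ to $S$.
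\end{proof}

\section{Proofs of Theorems \ref{MAIN}, \ref{CAY} and \ref{BCI}}

We return to subsets of an arbitrary $\Z_n$. The sets $S^{(i)}$ in Theorem~\ref{RED} have isomorphic graphs. Each $g_i$ permutes the cosets of every subgroup, so it preserves the property of being exceptional, and that of containing a nontrivial coset. It is therefore enough to study one step $S\to\bar g(S)$, with $q$ and $F$ as in Lemma~\ref{NORM}.

A subset of $\Z_n$ is also a weight on $R_q$, with values in the functions on the remaining components, and (A1) and (A3) keep their meaning. So if $F$ is not twisted, Theorem~\ref{PP} applies to $(\bar f,\bar g)$ by Lemma~\ref{LIFT}. The next two lemmas deal with twisted steps.

\begin{lem}\label{SQ}
If $|R_q|=q^2$, then $S$ and $\bar g(S)$ are switching equivalent.
\end{lem}

\begin{proof}
If $\bar g$ is affine, or no piece has $q$-level $2$, then $\bar g(S)$ is an affine image of $S$. Assume otherwise. By Lemma~\ref{AFF}(b),(d), every piece of $q$-depth $0$ has $q$-level at most $1$, and $\mu_{q,1}$ is the same for $f$ and $g$. So for $s\in R_q$ the function $\delta_s(u)=\bar g(u+s)-\bar f(u)$ is constant modulo $q$. Also $\delta_{s+qy}=\delta_s+\mu qy$, where $\mu=\mu_{q,2}(g,0)$. If $\delta_s$ and $\delta_{s'}$ were constant with $s\not\equiv s'\pmod q$, then $\bar g$ would be affine. Hence there is a class $Z$ modulo $q$ such that $\delta_s$ is nonconstant for all $s\notin Z$.

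Let $B\neq Z$ be the class of $s$. We show that $B$ is $\kappa$-flexible for a generator $\kappa$ of $qR_q$. Choose $u\in R_q$ with $\delta_s(u)\neq\delta_s(0)$, and define $\kappa$ by $\mu\kappa=\delta_s(u)-\delta_s(0)$. Call a piece \emph{inner} if $P\subseteq B$. For an inner piece, $\alpha'_u$ translates the $q$-component by $\kappa$. For any other piece $\theta$, the weight $\theta\cap B$ has period $\kappa$, because it is zero unless $\theta$ has $q$-depth $0$.

For $p\neq q$ let $r_p$ be the largest $p$-level of a piece that is not inner, or $0$ if there is none. Then $p^{r_p}R_p$ consists of periods of $S\setminus B$. Let $\nu$ be obtained from $\nu_p^+(u)$ by replacing its first $r_p$ entries by $1$. By \eqref{oneclass}, this changes no entry whose index is at most the $p$-level of an inner piece. Let $\beta$ act on each $R_p$, $p\ne q$, as $z\mapsto w_p+\beta_\nu(z-w_p)$. By Lemma~\ref{CENT}, $\alpha'_u(z)\equiv\beta(z)+\kappa\pmod L$ on the coset of each inner piece. For the other pieces $\beta$ fixes $\theta\cap B$. Therefore
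\[ \beta(S\cap B)=(S\cap B)-\kappa. \]
Apply Lemma~\ref{LIN} on each $R_p$ in turn, with origin $w_p$, to the summands $\theta\cap B$. Its hypothesis holds by Lemma~\ref{CENT} and \eqref{beta} for inner pieces, and with $i=r_p$, $J=0$ for the others. We obtain plain switches taking $(S\cap B)-\kappa$ to $S\cap B$, with carries in the groups $p^{r_p}R_p$. So $B$ is $\kappa$-flexible.

These switches are also plain when applied to the whole set, and they fix $S\setminus B$. Thus each $S\cap B$, $B\ne Z$, can be translated separately by any element of $qR_q$, and all these classes remain flexible. After translations we may assume that $0\in Z$ and $\bar g(0)=0$. As $\mu_{q,2}(g,x)$ is constant, $\bar g=\varphi\gamma\sigma$, where $\sigma$ translates each class $B\ne Z$ by an element of $qR_q$ and fixes $Z$ pointwise, $\gamma$ is a switch with modulus $q$ and centre $0$, and $\varphi$ is multiplication by a unit. The switch $\gamma$ satisfies (A2) for $\sigma(S)$, and the lemma follows.
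\end{proof}

\begin{lem}\label{FIVE}
If $H(\Z_n,S)$ is connected, $|S|\le5$ and $F$ is twisted, then $\bar g(S)$ is an affine image of $S$.
\end{lem}

\begin{proof}
Let $p$ and $B$ be as in \eqref{oneclass}. By connectedness $S\setminus B$ is nonempty and $S$ is not a single coset of order $p$. So $p=3$, $q=2$, and $S\setminus B$ is one coset of order $3$. The $2$-components of the elements of $S$ are some $v$, three times, and one or two further values $v+y_1,v+y_2$ with $y_1,y_2$ odd; we allow $y_1=y_2$. The local maps of $F$ take this multiset to a fixed multiset. Put
\[ h(z)=\bar g(v+z)-\bar g(v),\qquad s_i(u)=h(u+y_i)-h(u). \]
Then $\{s_1(u),s_2(u)\}=\{h(y_1),h(y_2)\}$ for all $u\in R_2$.

If $2y_1=2y_2$, then $h$ agrees on $\{0,y_1,y_2\}$ with multiplication by $h(y_1)/y_1$. Otherwise $2h(y_1)\ne2h(y_2)$. In the identity
\[ s_1(u)+s_2(u+y_1)=s_2(u)+s_1(u+y_2) \]
the right side then differs from $2s_1(u)$. So $s_2(u+y_1)\ne s_1(u)$, that is, $s_1(u+y_1)=s_1(u)$. As $y_1$ generates $R_2$, the map $h$ is additive.
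\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Sufficiency is Theorem~\ref{SUFF}. For necessity, Theorem~\ref{PP} covers the untwisted steps, and Lemma~\ref{FIVE} covers the twisted steps for connected graphs with $|S|\le5$. If a step is twisted and $S$ is not exceptional, then $q^3\nmid n$. So either $|R_q|=q$ and $\bar g$ is affine, or Lemma~\ref{SQ} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CAY}]
Each of (2) and (3) implies (1). Assume (1). We claim that every step either yields an affine image or satisfies Theorem~\ref{PP}(1). In valency $5$ this follows from Lemma~\ref{FIVE}, because in Theorem~\ref{PP}(2) both $|S\cap B|$ and $|S\setminus B|$ are even. Under the other hypothesis $\bar g$ is affine unless $q$ is odd and $q^2\mid n$, and then the step is not twisted. This proves the claim, and with it (2).

In each step only the $q$-component changes. By Theorem~\ref{SUFF}, the step is realized by an isomorphism $(\varphi,\ z\mapsto w'+\varphi(z-w))$, with $\varphi$ a permutation of $R_q$ and $w,w'\in R_q$. Different steps act on different components, so their product, followed by a translation, is an isomorphism $S\to T$ of the same form on $\Z_n$. Its first member maps $\cay(\Z_n,S-w)$ onto $\cay(\Z_n,T-w')$.
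\end{proof}

\begin{proof}[Proof of Theorem~\ref{BCI}]
Two isomorphic sets containing $0$ generate the same subgroup, and its automorphisms extend to $\Z_n$. The condition on $n$ in (2) passes to divisors. So, in proving that sets are BCI-subsets, we may assume that the graphs are connected. Then $S\setminus B\ne\emptyset$ for every class $B$ of modulus greater than $1$.

(1) No step is twisted, Theorem~\ref{PP}(2) cannot hold, and a plain switch of modulus greater than $1$ has carry $0$, so it is the identity. Hence every step yields an affine image.

(2) Let $n$ satisfy the condition and $|S|\le m$. The map $\bar g$ is affine unless $q$ is odd and $q^2\mid n$, in which case $n=9$ or $|S|\le q+1$. Such a step is not twisted, as this would require a coset of prime order $p\ge2q+1$ in $S$. By Theorem~\ref{PP} it suffices to consider one plain switch $\gamma$ with $d>1$ and $\kappa\ne0$.

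If $|S|\le q+1$, then $S$ consists of a coset $v+\sg{n/q}$ and one further point $y$. Some affine map agrees with $\gamma$ at $v$ and $y$, and it takes $S$ to $\gamma(S)$. If $n=9$, then $\gamma$ fixes $S\setminus Z$, which has period $3$, and permutes the three points of $Z$. So $\gamma(S)$ is a translate of $S$.

Conversely, if $8\mid n$, then $\Z_n$ is not a $4$-BCI-group \cite[Section 1]{KK}. Let $n=q^2k\ne9$ with an odd prime $q\le m-2$. Take $\lambda=1+k$ if $q\mid k$, and otherwise take $\lambda\equiv1\pmod k$, $\lambda\equiv2\pmod q$. The sets
\[ S=\{0,q\}\cup(1+qk\Z_n),\qquad T=\{0,\lambda q\}\cup(1+qk\Z_n) \]
have size $q+2$ and differ by a plain switch of modulus $q$. Suppose that $aS+b=T$. The only coset of order $q$ in either set is $1+qk\Z_n$. So $a+b\equiv1\pmod{qk}$ and $\{b,aq+b\}=\{0,\lambda q\}$. If $b=0$, then $\lambda\equiv a\equiv1\pmod{qk}$, which is false. If $b=\lambda q$, then $a\equiv-\lambda$ and $\lambda(q-1)\equiv1\pmod{qk}$. This gives $\lambda\equiv-1\pmod q$ and $k\mid q-2$, whence $q=3$ and $k=1$, a contradiction. So $S$ is not a BCI-subset.
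\end{proof}

\end{document}
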